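\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb Z}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\fqs{\mathbb F_{q^2}}
\def\aut{{\rm Aut}}
\def\sym{{\rm Sym}}
\def\PGL{{\rm PGL}}
\def\PSL{{\rm PSL}}

\begin{document}

\title[Isomorphism classes of the function fields $y^m=x^if(x)$]{Isomorphism classes of the function fields $y^m=x^if(x)$ and of the diagonal subfields of the Hermitian function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beelen, Montanucci, Niemann and Quoos determined the isomorphism classes of the maximal function fields $y^{(q+1)/2}=x^i(x^2+1)$, under a coprimality condition on $i$. We solve the isomorphism problem for all function fields $y^m=x^if(x)$ of genus at least two over an algebraically closed field, where $f$ is any separable polynomial and $m$ is prime to the characteristic. Isomorphism is generated by the evident changes of variables, three families of identities depending on $m$ and one further parameter, and one identity for the Hermitian function field. As an application we count, for every prime power $q$, the isomorphism classes of all fixed fields of genus at least two of diagonal groups of automorphisms of the Hermitian function field.
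\end{abstract}
\maketitle

\section{Introduction}

A function field of genus $g$ over $\fqs$ has at most $q^2+1+2gq$ rational places, and it is called maximal when it has exactly this many. The standard example is the Hermitian function field
$$\cH=\fqs(u,v),\qquad u^{q+1}+v^{q+1}+1=0.$$
Its fixed fields are again maximal. Many of them share their genus and their automorphism group, so one would like to know which of them are isomorphic.

Let $T\cong(\Z/(q+1)\Z)^2$ be the group of diagonal automorphisms of $\cH$. For odd $q$, the question has been answered for two families of fixed fields of subgroups of $T$, both taken from \cite[Example 6.4]{GSX}. The family $y^{q+1}=x^{2i}(x^2+1)$ of genus $q-1$ was treated by Giulietti, Hirschfeld, Korchm\'aros and Torres \cite{GHKT} when $(q+1)/2$ is prime, and by Niemann \cite{Ni} in general. Beelen, Montanucci, Niemann and Quoos \cite{BMNQ} treated
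$$y^m=x^i(x^2+1),\qquad m=(q+1)/2,\quad \gcd(i,m)=\gcd(i+2,m)=1.$$
They proved that $i$ and $j$ give isomorphic fields exactly when $j\equiv i$ or $j\equiv-2-i \pmod m$, and they counted the classes. The automorphism group that they left open was found by Zhuang \cite{Zh}, and automorphisms of a third family were studied in \cite{GST}.

In this paper we drop the conditions on $m$ and $i$, and replace $x^2+1$ by an arbitrary separable polynomial. Let $K$ be algebraically closed of characteristic $p\ge0$. We consider all equations
\begin{equation}\label{eq}
y^m=x^if(x),\qquad p\nmid m,\quad i\in\Z,\quad f\in K[x]\text{ separable},\quad f(0)\neq0,\quad d=\deg f\ge1 .
\end{equation}
Two such equations are \emph{M\"obius equivalent} if they have the same $m$ and a M\"obius transformation carries the divisor of one right hand side, modulo $m$, to a unit multiple of the divisor of the other. If $f=x^d+1$, so that $p\nmid md$, we call \eqref{eq} the \emph{trinomial} $(m,i,d)$. Two trinomials are \emph{monomially equivalent} if their Newton triangles correspond under an affine automorphism of $\Z^2$. Both kinds of equivalence preserve the function field. Our main result lists all further coincidences.

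\begin{theorem}\label{main}
Two equations \eqref{eq} of genus at least two define isomorphic function fields over $K$ if and only if they are joined by a finite chain of M\"obius equivalences, monomial equivalences of trinomials, and the following steps:
\begin{align*}
&{\rm(J1)}& y^m&=x^{-1}(x^2+\lambda x+1)&&\longleftrightarrow& y^2&=(x^m-\lambda)^2-4,\\
&{\rm(J2)}& y^{2m}&=x^{m-1}(x^2+\lambda x+1)&&\longleftrightarrow& y^m&=x^{-2}(x^4+\lambda x^2+1),\ m\text{ odd},\\
&{\rm(J3)}& y^{2m}&=x^2((x-\lambda)^2-4)&&\longleftrightarrow& y^m&=x^{-2}(x^2-1)(x^2+\lambda x+1),\\
&{\rm(J4)}& y^{q^2-q+1}&=x^{q-1}(x+1)&&\longleftrightarrow& y^{q+1}&=x^{q+1}+1.
\end{align*}
In {\rm(J1)--(J3)}, $p\nmid 2m$ and $\lambda\ne\pm2$. In {\rm(J4)}, $q$ is a power of $p>0$.
\end{theorem}

For instance, if $m\ge4$, $d\ge5$ and \eqref{eq} is not M\"obius equivalent to a trinomial, then the function field determines the equation up to M\"obius equivalence. Between trinomials the chain can be taken to consist of trinomials.

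\begin{theorem}\label{tri}
Two trinomials of genus at least two define isomorphic function fields over $K$ if and only if they are joined by a finite chain of monomial equivalences and the following steps:
\begin{align*}
&{\rm(I1)}& (n,1,1)&\longleftrightarrow(n,0,2), && p\ne2,\\
&{\rm(I2)}& (2m,m-1,2)&\longleftrightarrow(m,-2,4), && p\ne2,\ m\text{ odd},\\
&{\rm(I3)}& (4,1,2)&\longleftrightarrow(4,0,4), && p\ne2,\\
&{\rm(I4)}& (m,1,q-1)&\longleftrightarrow(m,0,q+1), && q\text{ a power of }p,\ m\mid q+1,\\
&{\rm(I5)}& (q^2-q+1,q-1,1)&\longleftrightarrow(q+1,0,q+1), && q\text{ a power of }p.
\end{align*}
\end{theorem}

Corollary \ref{fixedmd} deduces the counting formula of \cite{BMNQ} for every $m$ and every $d\ge2$. We also count the classes among the fixed fields of all subgroups of $T$. Write $\tau$ for the number of divisors.

\begin{theorem}\label{count}
Let $q$ be any prime power and $n=q+1=2^\alpha n'$ with $n'$ odd. Put $\delta_k=1$ if $k\mid n$ and $\delta_k=0$ otherwise. The number of $\fqs$-isomorphism classes of genus at least two among the maximal function fields $\cH^U$, $U\le T$, is
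$$\frac{s_1+3s_2+2s_3}{6}-(1+\delta_2)\tau(n)-\delta_4\tau(n')+\delta_2-2\delta_3-\delta_8-\kappa,$$
where
\begin{itemize}
\item $s_1=\sum_{a\mid n,\,b\mid n}\gcd(a,b)$;
\item $s_2=\tau(n')^2$ if $\alpha=0$, and $s_2=(2\alpha^2-2\alpha+3)\tau(n')^2$ if $\alpha\ge1$;
\item $s_3$ is the number of ideals of $\Z[e^{2\pi\sqrt{-1}/3}]$ dividing $n$;
\item $\kappa$ is the number of $q_0\ge3$ such that $q$ is an odd power of $q_0^3$, increased by one if $q$ is an odd power of $5$.
\end{itemize}
\end{theorem}

For $q=3,4,5,7,8$ this gives $1,2,3,6,5$ classes. Our results do not cover those Galois subfields of $\cH$ that have no equation \eqref{eq}.

When $d>2m$, the subfield $K(x)$ is preserved by all automorphisms \cite{Ko}. The families above lie at the other extreme, where $d$ is small and $m$ is large. Over $\mathbb C$, cyclic covers of prime degree were treated by Gonz\'alez-Diez \cite{GD}, whose use of Sylow subgroups we borrow in one case, and cyclic covers with three branch points by Kallel and Sjerve \cite{KS}.

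Our method is to find a rational subfield that is generated by a monomial for both equations. For this we need that the functions of smallest degree come from monomials. In characteristic zero this is a theorem of Kawaguchi \cite{Ka} and Castryck and Cools \cite{CC}. We prove it for \eqref{eq} in all characteristics, using the vector bundle argument of Lazarsfeld \cite{La} and Donagi and Morrison \cite{DM}; see \cite{LC} for its use on rational surfaces. No computer calculation is needed.

Section 2 fixes notation. Section 3 verifies the listed isomorphisms and studies the functions of smallest degree. Section 4 compares the groups of automorphisms that come from two different equations. Section 5 proves the three theorems.

\section{Preliminaries and notations}

Throughout, $\cF/K$ is a function field of genus $g\ge2$. Recall that the stabilizer of a place in a subgroup of $\aut(\cF)$ is the semidirect product of a normal $p$-group and a cyclic group of order prime to $p$ \cite[Theorem 11.49]{HKT}. If $p=0$, then $p$-groups are trivial and there are no powers of $p$.

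\subsection{Kummer structures}

Fix a compatible system of primitive roots of unity $\zeta_e\in K$, $p\nmid e$. Let $A\le\aut(\cF)$ be abelian of order prime to $p$, written additively, with $\cF^A$ rational. The \emph{monodromy} of $A$ at a place with stabilizer of order $e$ is the element of the stabilizer that multiplies a local parameter by $\zeta_e$ to first order. It depends only on the place of $\cF^A$ below, and it is compatible with conjugation. The monodromies generate $A$ and have sum zero. By Kummer theory they determine the extension. The places of $\cF^A$ with nonzero monodromy are the \emph{branch places} of $A$. There are at least three of them.

A \emph{presentation} of $\cF$ is a pair of generators $x,y$ satisfying an equation \eqref{eq}. We call the cyclic group $H={\rm Gal}(\cF/K(x))\cong\Z/m\Z$ a \emph{Kummer structure} on $\cF$. Its monodromy is $1$ at the roots of $f$, $i$ at $x=0$, and $-i-d$ at $x=\infty$. The roots of $f$, and the places of $\cF$ above them, are called \emph{principal}. Thus at most two branch places are not principal. Two presentations have M\"obius equivalent equations exactly when their Kummer structures are conjugate in $\aut(\cF)$.

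We call $H$ \emph{trinomial} if it has a trinomial presentation. If it is not trinomial, then $d\ge2$ in each of its presentations.

\begin{lemma}\label{crit}
Let $H$ be a Kummer structure contained in an abelian group $A$ of order prime to $p$. If $A/H$ is cyclic and $A$ has three branch places, then $H$ is trinomial.
\end{lemma}

\begin{proof}
This is clear if $H$ has three branch places. Otherwise $e=[A:H]\ge2$, and in a suitable coordinate the branch places of $H$ are the roots of $x^e+1$, with a common monodromy, and possibly $0$ and $\infty$. If this common monodromy generates $H$, we are done. If not, then $e=2$, and both $0$ and $\infty$ are principal. The two pairs are harmonic, and a M\"obius transformation exchanging them gives a trinomial with $d=2$.
\end{proof}

\subsection{Newton triangles}

The Newton triangle $\Delta=\Delta(m,i,d)$ of \eqref{eq} has vertices $(i,0)$, $(i+d,0)$, $(0,m)$. The first two span its \emph{base}. Twice its area is $N=md$. Its edges have lattice lengths $d$, $\gcd(i,m)$, $\gcd(i+d,m)$, and
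\begin{equation}\label{genus}
2g-2=N-d-\gcd(i,m)-\gcd(i+d,m).
\end{equation}
We write $\sim$ for equivalence under affine automorphisms of $\Z^2$. A lattice triangle with a chosen edge is equivalent to some $\Delta(m,i,d)$ with that edge as base. The edge determines $m$ and $d$, and it determines $i$ modulo $m$ up to $i\mapsto-d-i$.

The degree of the monomial $x^ay^b\in\cF$ is the length of the image of $\Delta$ under $(X,Y)\mapsto bX-aY$. In particular it is at least $|b|d$. The least degree $w$ of a nonconstant monomial is therefore the lattice width of $\Delta$. By a theorem of Fejes T\'oth and Makai \cite{FM},
\begin{equation}\label{FM}
N\ge 3w^2/4,
\end{equation}
with equality only for triangles equivalent to a multiple of $\Upsilon=\Delta(3,1,1)$. Since also $N\ge2g+1\ge5$, we always have $N>2w$.

Now consider a trinomial. Its \emph{diagonal group} $A$ consists of all automorphisms $(x,y)\mapsto(\alpha x,\beta y)$. It has order $N$ and fixed field $K(u)$, where $u=-x^d$. The branch places $u=0,1,\infty$ correspond to the edges of $\Delta$, and the monodromy belonging to an edge of length $l$ has order $N/l$. The monodromies $c$ of the base and $c_0$ at $u=0$ satisfy
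\begin{equation}\label{rel}
\langle c\rangle=H,\qquad dc_0=ic.
\end{equation}
Any edge can serve as base, so $A$ contains a trinomial Kummer structure for each edge.

Every character of $A$ is afforded by a monomial, and $u$ and $1-u$ are monomials up to sign. Hence, up to constants, the monomials are exactly the eigenfunctions of $A$ whose zeros and poles lie above the branch places. It follows that trinomials with conjugate diagonal groups are monomially equivalent. It also follows that the normalizer of $A$ in $\aut(\cF)$ is $A\rtimes\sym(\Delta)$, where $\sym(\Delta)\le S_3$ is the group of affine lattice symmetries of $\Delta$. This group permutes the three monodromies as it permutes the edges. There is a symmetry exchanging the endpoints of the base exactly when $m\mid 2i+d$.

\subsection{Two facts on linear groups}

\begin{lemma}\label{powers}
Suppose that $a\ge2$ is not a power of $p$. An invertible linear substitution that preserves the span of $X_1^a,\dots,X_k^a$ permutes the variables up to scalars.
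\end{lemma}

\begin{proof}
Write $a=er$, where $e$ is $1$ or a power of $p$, $p\nmid r$ and $r\ge2$. For $j\ne l$, the coefficient of $X_j^{a-e}X_l^{e}$ in $(\sum c_jX_j)^a$ is $r(c_j^{r-1}c_l)^e$. So this power lies in the span only if at most one $c_j$ is nonzero.
\end{proof}

\begin{lemma}\label{dickson}
Let $C,C'$ be cyclic subgroups of a finite group $\Gamma\le\PGL(2,K)$, of orders at least three and prime to $p$. Either their pairs of fixed points are conjugate under $\Gamma$, or each of the two pairs is exchanged by some element of $\Gamma$ and is not preserved by $\Gamma$.
\end{lemma}

\begin{proof}
We use Dickson's list \cite[Theorem A.8]{HKT}. If $\Gamma$ is cyclic, dihedral, $A_4$, or an extension of a cyclic group by a normal $p$-group, then the pairs are conjugate. In $S_4$, $A_5$, $\PSL(2,q)$ and $\PGL(2,q)$ a generator of $C$ is conjugate to its inverse, and a conjugating element exchanges its fixed points. The same holds for $C'$. Finally, if $\Gamma$ preserves one of the pairs, then the two pairs coincide.
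\end{proof}

\section{The function fields $y^m=x^if(x)$}

\subsection{The listed isomorphisms}\label{listed}

For (J1), use the generators $y$ and $x-x^{-1}$ of the first field. For (J3), use the generators $x+x^{-1}+\lambda$ and $y$ of the second. Step (J2) is part of the next lemma. For $\lambda=0$, the function $y^2/x$ is also the main tool of \cite{Zh}.

\begin{lemma}\label{biquad}
Let $n\ge3$, $p\nmid2n$ and $\lambda\ne\pm2$. For $\varepsilon\in\{0,1\}$ put
$$B_\varepsilon=K\Big(z,\sqrt{z^\varepsilon(z^n-\lambda+2)},\sqrt{z^\varepsilon(z^n-\lambda-2)}\Big).$$
\begin{enumerate}
\item[(a)] The equation $y^n=x^{-2}(x^4+\lambda x^2+1)$ defines $B_0$, with $z=y$. The equation $y^{2n}=x^{n-1}(x^2+\lambda x+1)$ defines $B_1$, with $z=y^2/x$.
\item[(b)] If $n$ is odd, there is an isomorphism $B_0\to B_1$ carrying the first Kummer structure to the subgroup of index two in the second.
\item[(c)] An automorphism of $B_\varepsilon$ that preserves $K(z)$ preserves the pair $\{z=0,z=\infty\}$.
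\end{enumerate}
\end{lemma}

\begin{proof}
(a) The square roots are $x\pm x^{-1}$ and $y(x\pm1)/x$, respectively.

(b) Substitute $z\mapsto c/z$, where $c^n=\lambda^2-4$. Both groups of order $n$ act on $z$ through $\mu_n$. The group of all automorphisms doing so is $(\Z/2\Z)^2\times\mu_n$, and it has only one subgroup of order $n$.

(c) Each of the two displayed square roots generates a quadratic extension of $K(z)$ with at most $n+2$ branch places. The third quadratic extension has $2n>n+2$. So the automorphism permutes the first two, and hence the two sets $\{z^n=\lambda\pm2\}$. Now apply Lemma \ref{powers} with $a=n$.
\end{proof}

Step (I2) is (J2) with $\lambda=0$. Steps (I1) and (I3) are M\"obius equivalences: in (I1) complete the square, and in (I3) both sets of branch places are harmonic. By Lang's theorem, any two nondegenerate forms $\sum a_{jk}X_j^qX_k$ in the same number of variables are equivalent over $K$. In two variables this shows that (I4) is a M\"obius equivalence. In three variables it gives (I5), which is (J4); see the table in Subsection \ref{plane}. This proves the ``if'' parts of Theorems \ref{main} and \ref{tri}.

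\subsection{The functions of smallest degree}

The curve \eqref{eq} is smooth in the torus $xy\neq0$, and the polynomials belonging to the three edges of $\Delta$ are separable. Call $\Delta$ \emph{plane} if, after a monomial change of variables, the curve has degree $t\le w+1$. The projective plane model is then smooth. Indeed, it is smooth away from the vertices of the coordinate triangle, and projection from a vertex of multiplicity $\mu$ is a monomial of degree $t-\mu\ge w$. As $g\ge2$, we have $t\ge4$.

\begin{proposition}\label{pencil}
Suppose that $\Delta$ is not plane and $\Delta\not\sim\Delta(6,2,2)$. Then every nonconstant function in $\cF$ has degree at least $w$. If moreover $\Delta\not\sim\Delta(4,2,4),\Delta(9,3,3)$, then every rational subfield of index $w$ is generated by a monomial.
\end{proposition}

\begin{proof}
For $w=2$ this is the uniqueness of the hyperelliptic subfield, so let $w\ge3$. If $N\le4w-3$, then \eqref{FM} leaves $w=3$, $7\le N\le9$, and $w=4$, $12\le N\le13$. Listing the triangles $\Delta(m,i,d)$ with $md=N$ and $g\ge2$, one finds $\Delta(6,2,2)$ and the plane triangles $\Delta(7,2,1)$, $\Delta(4,1,2)$, $\Delta(3,1,3)$, $\Delta(13,3,1)$. Hence $N\ge4w-2$.

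Let $S$ be a smooth projective toric surface whose fan refines the normal fan of $\Delta$. The closure $X\subset S$ of the curve is smooth and nef, with $X^2=N$. A nef line bundle on $S$ corresponds to a lattice polygon, whose lattice points give a basis of its sections. Intersection numbers of nef bundles are mixed areas, so they are monotone and additive in the polygons \cite{Fu}. The mixed area of $\Delta$ with a lattice segment is the degree of the corresponding monomial.

Let $\varphi\in\cF$ be nonconstant of degree $\delta\le w$, and let $D$ be the line bundle on $X$ generated by $1$ and $\varphi$. Define a vector bundle $E$ of rank two by $E^\vee=\ker(\cO_S^2\to D)$. Then $c_1(E)=X$, $c_2(E)=\delta$, $H^0(E^\vee)=0$, and there is an exact sequence
$$0\to\cO_S^2\to E\to\cO_X(X)\otimes D^{-1}\to0.$$
The last term has degree $N-\delta\ge g$, so it has a nonzero section. Since $H^1(\cO_S)=0$, the bundle $E$ is generated by global sections outside a finite set.

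By Riemann--Roch, $\chi(E\otimes E^\vee)=4+N-4\delta\ge2$. Since $-K_S$ is effective and nonzero, Serre duality gives $h^2(E\otimes E^\vee)<h^0(E\otimes E^\vee)$. So $E$ has a nonscalar endomorphism. Subtracting an eigenvalue, we get an endomorphism $\psi$ of generic rank one. Its kernel and image give an exact sequence
$$0\to M\to E\to L\otimes I_Z\to0,$$
with $M$, $L$ line bundles, $Z$ finite, $M+L=X$ and $M\cdot L\le\delta$. If $\psi^2=0$, then $M-L$ is effective. Otherwise $E=M\oplus L$, and we may exchange $M$ and $L$. In both cases we can assume $L\cdot X\le N/2$. The bundle $L$ is generated by sections outside a finite set, so it is nef, and it is nontrivial because $H^0(E^\vee)=0$.

Let $P$ be the polygon of $L$, and put $s=L^2$ and $t=L\cdot X$. Using the Hodge index theorem, we have
$$t-s\le\delta\le w,\qquad 2t\le N,\qquad sN\le t^2,\qquad\text{and so}\quad 2s\le t .$$

Suppose $2s=t$. Then $N=2t$ and equality holds in the index theorem, so $\Delta=2P$. Also $N=4s\le4\delta$, which forces $N=4w$ and $\delta=w$. As $w$ is even, \eqref{FM} gives $w=4$. So $P\sim\Delta(2,0,2)$ or $P\sim\Delta(2,1,2)$. Since $\Delta$ is not plane, $\Delta\sim\Delta(4,2,4)$.

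Now suppose $2s<t$. Then $t<2w$, so $P$ contains neither a lattice segment of length two nor a lattice parallelogram. Its lattice points are thus distinct modulo $2$, and $P$ is a primitive segment, a unimodular triangle, or equivalent to $\Upsilon$. A unimodular triangle would give a plane model of degree $t\le w+1$, which is excluded.

If $P$ is a segment, then $s=0$ and $t=\delta=w$. The map $\cO_S^2\to L$ gives two sections $\sigma_1,\sigma_2$, not both zero, with $\sigma_1+\varphi\sigma_2=0$ on $X$. No nonzero section of $L$ vanishes on $X$. Hence $\varphi$ is a M\"obius transform of the monomial belonging to $P$.

If $P\sim\Upsilon$, then $s=3$ and $t\ge7$. A median of $P$ is $3/2$ times a lattice vector, so $3w/2\le t\le\delta+3$. Hence $\delta=w=t-3\in\{4,5,6\}$, and $N\le t^2/3$. For $w=6$ we get equality in \eqref{FM}, so $\Delta\sim\Delta(9,3,3)$.

Let $w\le5$. As $(2L-X)\cdot L<0$, the ten sections of $2L$ stay independent on $X$. Since $2t<18$, Clifford's theorem shows that $2L|_X$ is nonspecial, so $g\le2t-9$. By \eqref{genus}, the sum of the edge lengths is at least $N-8$ if $w=4$, where $14\le N\le16$, and at least $N-12$ if $w=5$, where $19\le N\le21$. On the other hand, each edge length divides $N$ and is at most $N/w$, and if $e$ divides two of them then $\Delta$ is $e$ times a lattice triangle. So for $N=14,15,19,20,21$ the sum is at most $4,5,3,6,5$, which is too small. For $N=16$ it reaches $8$ only if $\Delta$ is twice a lattice triangle, and then $\Delta\sim\Delta(4,2,4)$ as before.
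\end{proof}

We shall use Noether's theorem, which holds in every characteristic \cite{Ha}. It says that the least degree of a function on a smooth plane curve of degree $t\ge4$ is $t-1$, and that the plane embedding is unique. In particular, all automorphisms of such a curve are linear.

\begin{corollary}\label{common}
Let two presentations of $\cF$ have triangles $\Delta,\Delta'\not\sim\Delta(6,2,2)$. Then one of the following holds.
\begin{enumerate}
\item[(a)] Both triangles are equivalent to $\Delta(4,2,4)$, or both to $\Delta(9,3,3)$.
\item[(b)] Both triangles are plane.
\item[(c)] Neither is plane, they have the same width $w$, and some rational subfield of index $w$ is generated by a monomial in each presentation.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose $\Delta$ is plane and $\Delta'$ is not. Projections from the points of the curve give infinitely many rational subfields of least index. By Proposition \ref{pencil}, the genus and this index are then $(5,4)$ or $(10,6)$. Neither pair has the form $((t-1)(t-2)/2,\,t-1)$.

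If neither triangle is plane, then both widths equal the least degree of a function. Proposition \ref{pencil} gives (c) unless both triangles are exceptional, and then the genus gives (a).
\end{proof}

\subsection{Plane trinomials}\label{plane}

In a smooth plane trinomial of degree $t=a+1\ge4$, each variable occurs in some monomial with exponent at least $a$. Up to permuting and scaling the variables, irreducibility leaves five cases.
$$
\begin{array}{c|l|l|l}
 &\text{form}&(m,i,d)&N\\ \hline
{\rm P1}&X^t+Y^t+Z^t&(t,0,t)&t^2\\
{\rm P2}&X^t+Y^t+Z^aX&(t,1,a)&ta\\
{\rm P3}&X^aZ+Y^t+Z^aX&(t,1,a-1)&t(a-1)\\
{\rm P4}&X^t+Y^aZ+Z^aX&(a,1,a)&a^2\\
{\rm P5}&X^aY+Y^aZ+Z^aX&(a^2-a+1,a-1,1)&a^2-a+1
\end{array}
$$
For $a=3$, P5 is the Klein quartic, whose automorphism group is $\PSL(2,7)$ when $p\ne3,7$; see \cite{El,Tu}. The next lemma is also known \cite{Le,ABS}, and we include a short proof.

\begin{lemma}\label{fermat}
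Suppose that $a$ is not a power of $p$. In case {\rm P1}, and in case {\rm P5} with $a\ge4$, the diagonal group is normal in $\aut(\cF)$.
\end{lemma}

\begin{proof}
We show that every automorphism permutes the variables up to scalars. In case P1, and in case P5 with $p\mid a$, the first partial derivatives span the $a$-th powers of the variables, and Lemma \ref{powers} applies.

Otherwise write the form as $\sum X_j^aX_{j+1}$, with indices modulo $3$. Its second derivatives span the same space as the forms $X_j^{a-1}$ and $(a-1)X_j^{a-2}X_{j+1}$. If $p\nmid a-1$, then the $(a-1)$-th power of a linear form involving $X_j$ and $X_{j+1}$ contains $X_{j+1}^{a-2}X_j$, so it is not in this space. If $p\mid a-1$, then Lemma \ref{powers} applies unless $a-1=q$ is a power of $p$. In that case the form is $\sum X_j^qQ_j$ with $Q_j=X_jX_{j+1}$, and such an expression is unique because $q\ge3$. So the span of the $Q_j$ is preserved, and its common zeros are the three vertices.
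\end{proof}

\section{Groups of automorphisms coming from two equations}

\subsection{The case of general $f$}

\begin{lemma}\label{commute}
Let $H\ne H'$ be commuting Kummer structures. Then one of the following holds.
\begin{enumerate}
\item[(a)] Both are trinomial.
\item[(b)] They have different orders, and they have equations forming one of the pairs {\rm(J1)--(J3)}.
\item[(c)] They are conjugate, $H$ has an equation $y^m=x^{-2}(x^4+\lambda x^2+1)$ with $m\ge4$ even, $HH'=\{(x,y)\mapsto(\pm x,\zeta y):\zeta^m=1\}$, and the principal places of $H'$ are the four places above $x=0,\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=HH'$, $D=H\cap H'$, $k=[H':D]$ and $r=[H:D]$. The fixed fields $K(x)$ of $H$ and $K(x')$ of $H'$ are cyclic over $\cF^A$, of degrees $k$ and $r$. By Lemma \ref{crit} we may assume that $A$ has at least four branch places.

Suppose $k=1$; the case $r=1$ is symmetric. The extension $K(x')/K(x)$ has exactly two branch places, and they include the roots of $f$. Hence $d=2$, both $0$ and $\infty$ are branch places of $H$, and $r$ divides $i$ and $i+2$. So $r=2$. Write $|H|=2m$ and $i=2j$. Then $H'$ has six branch places, with monodromies $1,1,j,j,-1-j,-1-j$ modulo $m$. Four of these must be equal. Up to $x\mapsto1/x$, this means $j\equiv1$ or $2j\equiv-1\pmod m$. After scaling $x$, the first case is (J3), and the second is (J2) by Lemma \ref{biquad}(b).

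Now let $k,r\ge2$. Let $\alpha_1,\alpha_2$ be the branch places of $K(x)/\cF^A$, and $\beta_1,\beta_2$ those of $K(x')/\cF^A$. Write $c_\gamma$ for the monodromy of $A$ at $\gamma$. The principal places of $H$ lie above the $\beta_j$, and those of $H'$ above the $\alpha_j$.

Suppose that $A$ has another branch place $\gamma$. Then $0\ne c_\gamma\in D$, and $\gamma$ gives $k$ nonprincipal branch places of $H$ and $r$ of $H'$. So $k=r=2$, and there are no other nonprincipal branch places. The monodromy $2c_{\beta_j}$ of $H'$ above $\beta_j$ lies in $D$, so it vanishes. This gives $|H|\le2$, contradicting $|H|=2|D|\ge4$.

Hence $\alpha_1,\alpha_2,\beta_1,\beta_2$ are distinct and are all the branch places. The monodromies of $H$ are $c_{\beta_1}$ and $c_{\beta_2}$, each $k$ times, and $kc_{\alpha_1},kc_{\alpha_2}\in D$. We may assume that $c_{\beta_1}$ and $c_{\alpha_1}$ are the principal monodromies of $H$ and $H'$. If $c_{\beta_2}\ne c_{\beta_1}$, then $k=2$ and $2c_{\alpha_1}=0$. So $|H'|=2$ and $c_{\beta_2}=-c_{\beta_1}$, which is (J1). The case $c_{\alpha_2}\ne c_{\alpha_1}$ is symmetric.

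In the remaining case $2c_{\alpha_1}=-2c_{\beta_1}\in D$, so $k=r=2$ and $|H|=|H'|$. Taking $x^2=0,\infty$ for $\alpha_1,\alpha_2$ gives the equation in (c). Some M\"obius transformation exchanges $\alpha_j$ with $\beta_j$ for both $j$, so $H'$ has the same equation.
\end{proof}

In case (c), the places $x=0,\infty$ are the only branch places of $H$ that are not totally ramified. So $HH'$ is determined by $H$.

\begin{lemma}\label{normal}
If a Kummer structure $H'$ normalizes a Kummer structure $H$ that is not trinomial, then it centralizes $H$.
\end{lemma}

\begin{proof}
Suppose that a generator of $H'$ acts on $H$ as multiplication by $j\ne1$. It sends the $d\ge2$ principal places of $K(x)$ to places with monodromy $j$. So the monodromies of $H$ are $1,1,j,j$, and the generator exchanges the two pairs. A place of $\cF$ fixed by $H'$ is therefore unramified over $K(x)$, and $H\cap H'$ is trivial. So $H'$ acts faithfully on the four branch places and has order $2$ or $4$. In the first case it is generated by the hyperelliptic involution, which is central. In the second case the two pairs are harmonic, so $H$ is trinomial. Both are contradictions.
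\end{proof}

\begin{proposition}\label{samemonomial}
Let $H,H'$ be Kummer structures with presentations $(x,y)$ and $(x',y')$, where $H$ is not trinomial. Suppose that $z=x^ay^b$, with $b>0$ and $\gcd(a,b)=1$, is a constant multiple of $(x')^{a'}(y')^{b'}$, with $b'\ne0$. Then some conjugate of $H'$ under $G=\langle H,H'\rangle$ commutes with $H$.
\end{proposition}

\begin{proof}
The group $G$ multiplies $z$ by constants, so it permutes the set $\Omega$ of zeros and poles of $z$ and preserves their orders. Let $\Omega_1$ be the set of principal places of $H$, and let $\Omega_0,\Omega_\infty$ be the $H$-orbits above $x=0,\infty$. Then
$$\Omega_1\subseteq\Omega\subseteq\Omega_1\cup\Omega_0\cup\Omega_\infty,$$
and the same holds for the corresponding sets $\Omega_1',\Omega_0',\Omega_\infty'$ of $H'$.

If $H$ and a $G$-conjugate of $H'$ fix a common place, then both can be conjugated into one cyclic complement in its stabilizer, and we are done. Assume that this does not happen. Let $O$ be the $G$-orbit of a place of $\Omega_1$, and $O'$ that of a place of $\Omega'_1$. Then $H$ has no fixed place in $O'$, and $H'$ has none in $O$.

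Suppose $O\subseteq\Omega_1$. The pointwise stabilizer $M$ of $O$ in $G$ is normal and solvable, and it contains $H$. So $G=MH'$ is solvable. By Hall's theorem we may assume, after conjugation, that $H$ and $H'$ lie in one subgroup $G_1$ of order prime to $p$. Then $G_1\cap M$ is cyclic and normal in $G_1$, so $H'$ normalizes $H$. The monodromy of $H$ is the same generator at all places of $O$, and $H'$ preserves $O$. Hence $H'$ centralizes $H$. The case $O'\subseteq\Omega_1'$ is symmetric.

It remains to exclude that $O\not\subseteq\Omega_1$ and $O'\not\subseteq\Omega'_1$. Replacing $x$ by $1/x$ if necessary, we then have $\Omega_0\subseteq O$, and hence $O'=\Omega_\infty$. In the same way we may assume $\Omega_0'\subseteq O'$ and $O=\Omega'_\infty$. So $H'$ is transitive on $O$. Since $\Omega_1$ meets neither $\Omega_1'$ nor $O'$, we get $O=\Omega_1\cup\Omega_0$.

Comparing the orders of $z$ on $\Omega_1$ and $\Omega_0$ gives $am+bi=b\gcd(i,m)$. As $p\nmid m$ and $\gcd(a,b)=1$, this shows $p\nmid b$. A $p$-subgroup of $G$ fixes $z$, so if it fixes a place of $O$, its order divides $b$. The stabilizers in $G$ of the places of $O$ are therefore cyclic. Hence an element of $G$ that maps some place of $\Omega_1$ into $\Omega_1$ normalizes $H$, and it centralizes $H$ because the two monodromies agree.

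Thus the centralizer of $H$ in $H'$ has an orbit containing $\Omega_1$. It acts on $K(x)$ as a cyclic group of order prime to $p$, fixing $\infty$ and preserving the monodromies. One of its orbits is the set of roots of $f$, in which case $0$ is fixed, or the set of roots of $xf$. In both cases $H$ is trinomial, a contradiction.
\end{proof}

\subsection{The case of trinomials}

In this subsection $A$ and $A'$ are the diagonal groups of two trinomial presentations of $\cF$, with triangles $\Delta$ and $\Delta'$.

\begin{lemma}\label{normtri}
If $A'$ normalizes $A$, then $\Delta\sim\Delta'$, or the two triangles form one of the pairs {\rm(I1)--(I3)} up to equivalence.
\end{lemma}

\begin{proof}
Put $D=A\cap A'$. The group $A'/D\le S_3$ has order at most $3$. A symmetry $\rho$ of order three satisfies $1+\rho+\rho^2=0$ on $A$. So if $[A':D]=3$, then $A'$ has exponent three, which forces $g\le1$.

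Suppose $A'\subsetneq A$. Then $A/A'\le\sym(\Delta')$ permutes the edges of $\Delta'$ nontrivially while fixing their monodromies. So two of these are equal, and not all three are, since $g\ge2$. Thus $\Delta'\sim\Delta(n,1,1)$, the group $A$ is the normalizer of $A'$, and $p\ne2$. This normalizer is the diagonal group of $y^n=(x+\frac12)^2-\frac14$, which gives (I1). The case $A\subsetneq A'$ is symmetric.

There remains $[A':D]=2$ and $A\ne D$. Then $p\ne2$, and $\cF^D$ is a quadratic extension of $\cF^{A'}$ with at most three branch places, hence two. So $\cF^D=K(x)$, where $A'$ acts by $x\mapsto\pm x$. The group $D$ has monodromy $\alpha\ne0$ at $x=\pm1$, monodromies $\beta,\gamma$ at $0,\infty$, and no other branch places. The nontrivial group $A/D$ preserves these monodromies and does not contain $x\mapsto-x$. If $\beta$ or $\gamma$ were zero, the other would differ from $0$ and $\alpha$ because $g\ge2$, and no such group would exist. So there are four branch places. Their stabilizer in $\PGL(2,K)$ is dihedral of order $8$, or $S_4$ if $p=3$.

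If $\alpha=\beta=\gamma$, then $|D|=4$, $\Delta'\sim\Delta(4,1,2)$ and $|A|\in\{8,16\}$. By Corollary \ref{common}, $\Delta$ is plane, and the table gives $\Delta\sim\Delta'$ or (I3).

If exactly one of $\beta,\gamma$ equals $\alpha$, say $\beta$, then $\cF$ is given by $y^m=x^3-x$ and $A/D$ fixes $\infty$. This forces $p=3$, and $A$ is conjugate to $A'$ by a translation of $x$.

Otherwise $A/D$ preserves both $\{0,\infty\}$ and $\{\pm1\}$. So $\beta=\gamma$, and $A/D$ is generated by $x\mapsto1/x$ or by $x\mapsto-1/x$. The latter would give $A$ four branch places. If $D$ has an automorphism exchanging $\alpha$ and $\beta$, then $x\mapsto(1+x)/(1-x)$ lifts to $\cF$ and conjugates $A$ to $A'$. Since $2(\alpha+\beta)=0$, such an automorphism exists unless $\alpha+\beta\neq0$ and there is a relation $a\alpha+b\beta=0$ with $a+b$ odd. In that case, up to symmetry, $\alpha$ has odd order $m$, $\beta$ has order $2m$, and $|A|=|A'|=4m$.

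Take as base of $\Delta'$ the edge with monodromy $\alpha$, and as base of $\Delta$ the edge with monodromy $\beta$. The other monodromies satisfy $4c_0'=2\beta=-2\alpha$ and $2c_0=\alpha=(m-1)\beta$. By \eqref{rel}, this is (I2).
\end{proof}

\begin{lemma}\label{frob}
Suppose that $A$ is a maximal subgroup of $G\le\aut(\cF)$ and is not normal in $G$. Then either $\Delta\sim\Delta(4,1,3)$, or $\Delta\sim\Delta(m,1,q-1)$ for a power $q\ge3$ of $p$. In the second case, $G$ has a normal Sylow $p$-subgroup of order $q$ that fixes exactly one place.
\end{lemma}

\begin{proof}
Two distinct conjugates of $A$ generate $G$, so they meet in the centre $Z$ of $G$. Hence $G/Z$ is a Frobenius group with complement $C=A/Z$. Being an abelian Frobenius complement, $C$ is cyclic, of order $c\ge2$ say. The kernel $V$ is nilpotent and $C$ is maximal, so $V$ is elementary abelian. Also $|V|\ge c+1$.

Put $E=\cF^Z$. We use the relation coming from the partition of a Frobenius group, as in \cite{KR}. Writing $\Sigma_B$ for the sum of the elements of $B$, it reads
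$$\Sigma_{G/Z}+|V|=\Sigma_V+\sum_{v\in V}\Sigma_{vCv^{-1}}.$$
Since $E^C$ is rational, this gives $|V|=\Sigma_V$ on the Jacobian of $E$. So $V$ acts trivially on the Jacobian, and $E$ has genus at most one.

Let $\Lambda$ be the set of places of $E$ that ramify in $\cF$. It is nonempty and $G$-invariant, and it lies above the three branch places of $A$. By the Hurwitz formula, there are $c+2-2g(E)$ places of $E$ above these. If $g(E)=1$, then $V$ acts freely and $|\Lambda|\ge c+1$, which is impossible. So $E=K(x)$, $C=\mu_c$, $\Lambda\subseteq\{0,\infty\}\cup\mu_c$ and $|\Lambda|\ge3$. The monodromy of $Z$ is constant on $G$-orbits.

If $V$ is a $p$-group, we may assume that it consists of translations. Counting gives $|V|=c+1=q$, and $\Lambda\setminus\{\infty\}=\mathbb F_q$ is a single orbit. So $\cF$ is given by $y^m=x^q-x$, with diagonal group $A$, and the translations of $x$ form the required subgroup.

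Otherwise $V$ is cyclic or a Klein four group. In the first case $G/Z$ is dihedral, $c=2$, and $\Lambda$ must be a single orbit of length three. This gives $g=1$. In the second case $G/Z\cong A_4$, $c=3$, and $\Lambda$ is a single orbit of length four. This gives $y^4=x(x^3-1)$.
\end{proof}

\begin{lemma}\label{types}
Suppose that $\Delta$ is not plane, and that $\Delta\not\sim\Delta(N,1,1)$ if $p\ne2$. Let $z$ be a monomial of degree $w$ and $G_z=\aut(\cF/K(z))$. Then one of the following holds.
\begin{enumerate}
\item[(a)] Every automorphism preserving $K(z)$ and the pair $\{z=0,z=\infty\}$ normalizes $A$.
\item[(b)] Up to monomial equivalence, the trinomial and $z^{\pm1}$ are as in Lemma \ref{biquad}(a), with $\lambda=0$.
\item[(c)] $\Delta\sim\Delta(m,1,q-1)$ for a power $q$ of $p$, and $G_z$ has a normal Sylow $p$-subgroup of order $q$ that fixes exactly one place.
\end{enumerate}
\end{lemma}

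\begin{proof}
Let $A$ act on $z$ through $\mu_\nu$. The group $G_zA$ consists of all automorphisms that do so, and it is normalized by the automorphisms described in (a). So (a) holds if $G_z\subseteq A$. Assume that $G_z\not\subseteq A$.

After permuting $u=0,1,\infty$ and possibly inverting $z$, the function $z^\nu$ is a constant times $u^r(1-u)^s$, with $r,s\ge0$ coprime. This polynomial is indecomposable. Indeed, if it equals $\varphi\circ\psi$ with $\deg\varphi>1$, then $\varphi$ has two distinct roots. Their fibres under $\psi$ are $\{0\}$ and $\{1\}$, so $\deg\psi$ divides $r$ and $s$. Hence $G_zA$ has fixed field $K(z^\nu)$, and $A$ is maximal in it. If $A$ is not normal in $G_zA$, then Lemma \ref{frob} gives (c), because $\Delta(4,1,3)$ is plane.

Otherwise $G_zA/A$ is generated by a reflection of $\Delta$ fixing $z$. We can then arrange that $2i+d=0$ and $z=y$, or that $2i+d=m$ and $z=y^2/x$. Put $h=d/2$ or $h=d$, respectively. The group $G_z$ is dihedral of order $w=2h$, with cyclic part $G_z\cap A$. If $h\ge3$, this part is characteristic in $G_z$ and has centralizer $A$ in $G_zA$, so (a) holds. If $h=2$ we get (b), where $n=N/4\ge3$ by \eqref{FM}. If $h=1$, then $\Delta\sim\Delta(N,1,1)$, so $p=2$ and (c) holds with $q=2$.
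\end{proof}

\section{Isomorphism classes}

By Subsection \ref{listed}, only the ``only if'' parts of Theorems \ref{main} and \ref{tri} remain. In both we may assume that the two equations are presentations of the same field $\cF$.

\subsection{Proof of Theorem \ref{tri}}

Using (I1) and (I2), we may assume that neither triangle is equivalent to $\Delta(6,2,2)$ or, if $p\ne2$, to some $\Delta(n,1,1)$. Apply Corollary \ref{common}. In case (a) there is nothing to prove.

\medskip\noindent\textbf{Case (b).} Both trinomials occur in the table of Subsection \ref{plane}, with the same $t=a+1$. Recall that $p\nmid N$. If $a$ is a power of $p$, then only P1, P3 and P5 can occur, and they are joined by (I4) and (I5).

Assume that $a$ is not a power of $p$. If $t=4$, we replace P3 by P1 using (I3). By Lemma \ref{normtri} we may assume that neither diagonal group is normal in $\aut(\cF)$. Lemma \ref{fermat} then excludes P1, and it excludes P5 unless $t=4$. The triangles of P2 and P4 have no symmetry, so their diagonal groups are self-normalizing. Applying Lemma \ref{frob} to a minimal overgroup and comparing edge lengths, we see that P2 requires $t=4$, and that P4 requires $t$ to be a power of $p$. In the latter case P2 and P3 do not occur.

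So if the two types differ, then one is the Klein quartic and the other is P2 or P4. This is impossible, since $\PSL(2,7)$ has no abelian subgroup of order $12$ or $9$.

\medskip\noindent\textbf{Case (c).} Let $K(z)$ be the common subfield, where $z$ is a monomial of the first presentation. Let $\Gamma$ be its stabilizer in $\aut(\cF)$. Both $A$ and $A'$ lie in $\Gamma$. Since $N>2w$ for both triangles, they induce cyclic groups of order at least three on $K(z)$. We apply Lemma \ref{dickson}.

Suppose that the two pairs of fixed points are conjugate. We may assume that both are $\{0,\infty\}$. If Lemma \ref{types}(a) holds for $A$ or for $A'$, then Lemma \ref{normtri} finishes the proof. Otherwise both are of type (b) or both are of type (c), according as $|G_z|$ is prime to $p$ or not. In type (b), the branch places of $\cF/K(z)$ determine $n$, and also $\varepsilon$ if $n$ is even. For odd $n$, the two values of $\varepsilon$ are joined by (I2). In type (c), the group $G_z$ determines $q$, and the genus then determines $m$.

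Suppose now that some $\sigma\in\Gamma$ exchanges $z=0$ and $z=\infty$, that $\Gamma$ does not preserve this pair, and that the same holds for the pair of $A'$. Type (b) is excluded by Lemma \ref{biquad}(c). In type (c), $\Gamma$ fixes a place, which must lie above $0$ or $\infty$, so this type is excluded as well. Thus $\sigma$ normalizes $A$ and induces a symmetry of $\Delta$ that inverts $z$. This symmetry exchanges the endpoints of an edge parallel to $z$. With that edge as base we have $K(z)=K(x)$, $m\mid2i+d$ and $d\ge3$.

The same holds for $A'$, with the same $m$. So the monodromies of $G_z$ consist of $d$ entries $1$ and two entries $i$, and also of $d'$ entries $1$ and two entries $i'$. If $m$ divides both or neither of $i,i'$, this gives $\Delta\sim\Delta'$. If, say, $m\mid i$ and $m\nmid i'$, then $m\mid d$, $d'=d-2$ and $i'\equiv1\pmod m$. The group $\Gamma$ preserves the roots of $x^d+1$ but not $\{0,\infty\}$. Applying Lemma \ref{powers} to the partial derivatives of $X_1^d+X_2^d$, we find that $d-1$ is a power of $p$. This is (I4). \qed

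\subsection{Proof of Theorem \ref{main}}

Call two Kummer structures \emph{linked} if their equations are joined by a chain as in the theorem. Conjugate structures are linked. So are any two trinomial ones, by Theorem \ref{tri} and Subsection \ref{listed}, and hence so are any two commuting ones, by Lemma \ref{commute}.

Let $H,H'$ be Kummer structures on $\cF$. If $\cF$ is hyperelliptic and $p\ne2$, then both commute with the Kummer structure generated by the hyperelliptic involution. We exclude this case from now on. Using (J3), we may assume that neither has a presentation with $(m,i,d)=(6,2,2)$ or $(8,2,2)$. We may also assume that $H$ is not trinomial. Choose presentations, taking a trinomial one for $H'$ if possible, and apply Corollary \ref{common}.

\medskip\noindent\textbf{Case (a).} The short edges of $\Delta(4,2,4)$ give $(8,2,2)$, so here $|H|=|H'|\in\{4,9\}$. After conjugation, $H$ and $H'$ lie in one Sylow subgroup $S$ of $\aut(\cF)$. By Lemma \ref{normal}, it suffices to show that $H'$ normalizes $H$.

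If $N_S(H)\ne S$, then an element of $N_S(N_S(H))\setminus N_S(H)$ gives a conjugate $H''\ne H$ that normalizes $H$. By Lemmas \ref{normal} and \ref{commute}, we are in the situation of Lemma \ref{commute}(c), with $m=4$. Put $A=HH''$. Its four branch places form two pairs, with inertia groups $H$ and $H''$.

We claim that a Kummer structure $H_1$ of order four that normalizes $A$ also normalizes $H$. Otherwise a generator of $H_1$ exchanges the two pairs. A place fixed by $H_1$ is then unramified over $\cF^A$, so $H_1$ acts on the branch places as a $4$-cycle. The pairs are then harmonic, so $\lambda=0$ and $H$ is trinomial. This proves the claim.

By the claim and Lemmas \ref{normal} and \ref{commute}, the conjugates of $H$ contained in $N_S(A)$ generate $A$. So $N_S(A)$ is its own normalizer in $S$, and it equals $S$. The claim now applies to $H'$.

\medskip
In the other two cases we reduce to the following situation.

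\smallskip\noindent
$(*)$ \emph{Some subfield $K(z)$ is generated by $z=x^ay^b$, with $b>0$ and $\gcd(a,b)=1$, and also by $(x')^{a'}(y')^{b'}$, with $b'\ne0$. Both $H$ and $H'$ induce groups of order at least three on it.}

\medskip\noindent\textbf{Case (b).} Consider the smooth plane model of degree $t$. If the base of $\Delta$ did not correspond to a coordinate line, then all $d\ge2$ principal places would be centred at one vertex. So the model has the form $Y^m\ell(X_0,X_1)=\varphi(X_0,X_1)$, and $H$ consists of homologies with axis $Y=0$. By smoothness, $\deg\ell\le1$ and $\varphi$ is squarefree. In particular $m\ge t-1\ge3$, and $H$ fixes $t$ places.

We may assume the same for $H'$. This is clear if $H'$ is not trinomial. Otherwise we choose an edge of length at least two as base, after applying (I5) if it is available. This fails only for P5 with $t-1$ not a power of $p$, and we show that this case cannot occur. If $t\ge5$, then by Lemma \ref{fermat} every nontrivial automorphism either is diagonal and fixes only three places, or has order three. If $t=4$, note that the elements of order $3$ or $4$ in $\PSL(2,7)$ are conjugate to their inverses, whereas homologies of these orders are not. In both cases there is no room for $H$.

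Let $R$ be a common point of the two axes. Choose $X_0,X_1$ so that $X_0$ vanishes at $R$ and $\ell\in\{1,X_0,X_1\}$. Then $x=X_1/X_0$, $y=Y/X_0$ is a presentation of $H$, and $y$ is the projection from $R$. Doing the same for $H'$ gives $(*)$.

\medskip\noindent\textbf{Case (c).} Take the common subfield of index $w$. If $b=0$, then $H'$ normalizes $H$ and we are done by Lemma \ref{normal}. The same applies if $b'=0$ and $H'$ is not trinomial. If $H'$ is trinomial, we can change the base of its triangle so that $b'\ne0$. The group induced by $H$ has order at least $m/|b|\ge N/w>2$, and likewise for $H'$. So $(*)$ holds.

\medskip\noindent\textbf{Conclusion.} Assume $(*)$, and let $\Gamma$ be the stabilizer of $K(z)$ in $\aut(\cF)$. If the pairs of fixed points of $H$ and $H'$ on $K(z)$ are conjugate under $\Gamma$, then Proposition \ref{samemonomial} applies to a conjugate of $H'$, and we are done.

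Otherwise, by Lemma \ref{dickson}, $\Gamma$ does not preserve $\{0,\infty\}$, and some $\sigma\in\Gamma$ exchanges these two places. We derive a contradiction. Apply Proposition \ref{samemonomial} to $H$ and $\sigma H\sigma^{-1}$. We obtain a conjugate $H''$ of $H$ that commutes with $H$, and whose $d$ principal places are poles of $z$ of order $b$.

If $H''=H$, these places must lie above $x=0$ and $x=\infty$, so $d=2$ and $m\mid2i+2$. If $H''\ne H$, then Lemma \ref{commute}(c) holds. In both cases $z$ has the same order at all places above $x=0$ and $x=\infty$. After normalizing $x$ and $y$, this leaves the two situations of Lemma \ref{biquad}(a) and
$$y^m=x^{-1}(x^2+\lambda x+1),\qquad z=y.$$
The first two contradict Lemma \ref{biquad}(c).

In the third, $\cF$ is hyperelliptic, so $p=2$. With $e=1/(z^m+\lambda)$ and $v=e(x+1)$, we have $\cF=K(z,v)$ and $v^2+v=e$. An element of $\Gamma$ changes $e$ by $r^2+r$ for some $r\in K(z)$. Since $e$ has only simple poles, $r$ is constant. So $\Gamma$ preserves $K(z^m)$, and hence $\{0,\infty\}$. This is again a contradiction. \qed

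\subsection{The number of isomorphism classes}

We first record which triangles of genus at least two occur in more than one of the steps (I1)--(I5). Write $q_0$ for the power of $p$ in (I4) and (I5). Comparing edge lengths, and noting that the fields in (I1) are hyperelliptic, we find only the following overlaps:
\begin{itemize}
\item $\Delta(2,0,q_0+1)$ occurs in (I1) and (I4);
\item $\Delta(3,1,4)$ occurs in (I2) and (I4) when $p=5$;
\item $\Delta(q_0+1,0,q_0+1)$ occurs in (I4) and (I5);
\item (I3) is a case of (I4) when $p=3$.
\end{itemize}
So one function field has at most three inequivalent trinomial triangles. They have different values of $N$, except for the two triangles of (I2), whose edge lengths are $(2,2,2)$ and $(4,1,1)$. Hence, for fixed $m$ and $d$, isomorphism of trinomials is the same as monomial equivalence.

Next, every $\overline{\mathbb F}_q$-isomorphism between $\fqs$-maximal function fields of genus at least two is defined over $\fqs$. Indeed, Frobenius acts as $-q$ on both Jacobians, and an isomorphism is determined by the map it induces between them. So for maximal function fields our results hold over $\fqs$. The case $d=2$, $m=(q+1)/2$ of the following corollary is the theorem of \cite{BMNQ}.

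\begin{corollary}\label{fixedmd}
Let $d\ge2$, $p\nmid md$ and $d(m-1)\ge4$. Among the function fields $y^m=x^i(x^d+1)$ with $\gcd(i(i+d),m)=1$, those belonging to $i$ and $j$ are isomorphic if and only if $j\equiv i$ or $j\equiv-d-i\pmod m$. The number of classes is $(\phi_d(m)+\epsilon)/2$, where, with $\ell$ running over the primes,
$$\phi_d(m)=m\prod_{\ell\mid m,\ \ell\mid d}\Big(1-\frac1\ell\Big)\prod_{\ell\mid m,\ \ell\nmid d}\Big(1-\frac2\ell\Big).$$
Here $\epsilon=0$ if $\gcd(m,d)\ne\gcd(m,2)$. Otherwise $\epsilon=2$ if $4\mid m$, and $\epsilon=1$ if $4\nmid m$.
\end{corollary}

\begin{proof}
The genus is $d(m-1)/2\ge2$, and the base is the only edge of length greater than one. This gives the criterion. By the Chinese remainder theorem there are $\phi_d(m)$ admissible residues $i$. Exactly $\epsilon$ of them satisfy $2i+d\equiv0\pmod m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
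Taking invariant monomials identifies the subgroups $U\le T$ with the lattices between $n\Z^2$ and $\Z^2$. Over $K$, the field $\cH^U$ is given by a trinomial with diagonal group $T/U$. Its triangle is $\Delta(n,0,n)$, viewed in that lattice. So the triangles that occur are those whose diagonal group has exponent dividing $n$, and their equivalence classes are the $S_3$-orbits of lattices. We count these orbits by Burnside's lemma.

A lattice with basis $(a,0),(c,b)$, where $0\le c<a$, contains $n\Z^2$ exactly when $a\mid n$, $b\mid n$ and $a\mid cn/b$. This gives $s_1$ lattices. Those fixed by a $3$-cycle are the $s_3$ ideals.

A lattice fixed by the exchange of coordinates is of one of two kinds. In the first it is generated by $(a,a)$ and $(b,-b)$, and it contains $n\Z^2$ when $2a$ and $2b$ divide $n$. In the second $a\equiv b\pmod2$ and half the sum of these two vectors is adjoined. It then contains $n\Z^2$ when $n/a$ and $n/b$ are integers of equal parity. For $\alpha\ge1$ this gives $\alpha^2\tau(n')^2$ and $(2+(\alpha-1)^2)\tau(n')^2$ lattices, and for $\alpha=0$ it gives $0$ and $\tau(n')^2$. The total is $s_2$, so there are $(s_1+3s_2+2s_3)/6$ orbits.

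The order of each monodromy divides the least common multiple of the other two orders. So genus zero means orders $(1,e,e)$ or $(2,2,2)$, and genus one means $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Each of $(3,3,3)$ and $(2,4,4)$ comes from two triangles, one with a cyclic group and one with a noncyclic group. Every other triple comes from one. We therefore discard
$$\tau(n)+\delta_2+2\delta_3+2\delta_4+\delta_6$$
orbits.

It remains to count the identifications. Both triangles of (I1), with parameter $r\ge5$, occur when $n$ is even and $r\mid n$. Both triangles of (I2) occur when $4m\mid n$, with $m\ge3$ odd. Both triangles of (I3) occur when $8\mid n$. These steps contribute
$$\delta_2(\tau(n)-2-\delta_3-\delta_4)+\delta_4(\tau(n')-1)+\delta_8.$$

Suppose that $\Delta(m,1,q_0-1)$ from (I4) occurs together with another triangle of the same field. Then $m(q_0-1)$ and $q_0+1$ both divide $n$. So $q$ is an odd power of $q_0$ and $q_0-1\mid2$. As $g\ge2$, this means $q_0=3$ and $m=4$, but $8\nmid q+1$ when $p=3$.

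Only two identifications remain. The triangles of (I5) both occur exactly when $q$ is an odd power of $q_0^3$. For $p=5$, the triangles $\Delta(6,2,2)$ and $\Delta(3,0,6)$ both occur exactly when $q$ is an odd power of $5$. Together these contribute $\kappa$. Subtracting all these terms gives the formula.
\end{proof}

\end{document}
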